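\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{{\sf F}}
\newcommand{\sG}{{\sf G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\title{Solitary waves of the bilayer modified Green-Naghdi systems\\ up to the limiting bore}
\author{Claude}
\date{Autonomous unpublished manuscript}

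\begin{document}
\maketitle

\begin{abstract}
We determine all the speeds at which the fully dispersive bilayer Green-Naghdi system has a bell-shaped solitary wave. For every ratio of densities and of depths, they form the open interval between the long-wave speed and the conjugate-flow speed. The waves are smooth, a connected family of them covers the whole interval, and they broaden into a bore at its upper end. We also obtain a solitary wave of any prescribed $L^2$ norm by minimization among bell-shaped profiles. Duch\^ene, Nilsson and Wahl\'en had constructed solitary waves of small norm. Our results hold for a class of Fourier multipliers defined by a monotonicity condition on the kernel. The main tool is a pointwise inequality which replaces the maximum principle for the quasilinear non-local operator.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Internal solitary waves often have an amplitude comparable with the depth of the layers. The standard long-wave model in this regime is that of Miyata, Choi and Camassa~\cite{Mi,CC}. Duch\^ene, Israwi and Talhouk~\cite{DIT} improved its frequency dispersion by inserting Fourier multipliers $\F_1,\F_2$. In dimensionless variables their system is
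\begin{equation}\label{GN}
\left\{\begin{aligned}
&\partial_t\zeta+\partial_xw=0,\\
&\partial_t\Big(\frac{w}{h_2}+\frac{\gamma w}{h_1}+\mathcal Q_2\frac{w}{h_2}+\gamma\mathcal Q_1\frac{w}{h_1}\Big)
+\partial_x\Big((\gamma+\delta)\zeta+\frac{w^2}{2h_2^2}-\frac{\gamma w^2}{2h_1^2}\Big)
=\partial_x\Big(\mathcal R_2\big[\tfrac w{h_2}\big]-\gamma\mathcal R_1\big[\tfrac w{h_1}\big]\Big),
\end{aligned}\right.
\end{equation}
with $L_i=\partial_x\F_i$, $\mathcal Q_iu=-\frac13h_i^{-1}L_i(h_i^3L_iu)$ and $\mathcal R_i[u]=\frac12(h_iL_iu)^2-u\mathcal Q_iu$. The unknowns are the displacement $\zeta$ of the interface and the shear momentum $w$. The layers have depths $h_1=1-\zeta$ and $h_2=\delta^{-1}+\zeta$, and $\gamma$ is the ratio of their densities. The Miyata-Choi-Camassa model corresponds to $\F_i\equiv1$. The \emph{fully dispersive} model, which has the dispersion relation of the bilayer Euler equations, corresponds to
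\begin{equation}\label{imp}
\F_1(k)=\F^{\rm imp}(k),\qquad \F_2(k)=\F^{\rm imp}(k/\delta),\qquad \F^{\rm imp}(k)=\sqrt{\frac{3}{k\tanh k}-\frac3{k^2}}.
\end{equation}

When $\F_i\equiv1$, traveling waves solve an ordinary differential equation. Solitary waves then exist for speeds in an explicit interval $(1,c_*)$, and they broaden as $c\to c_*$~\cite{Mi,CC}. For non-local multipliers, Duch\^ene, Nilsson and Wahl\'en~\cite[Theorem~1.6]{DNW} proved that if $\delta^2\ne\gamma$, there is a solitary wave with $(\gamma+\delta)\Norm\zeta_{L^2}^2=q$ for each sufficiently small $q>0$. These waves are close to Korteweg-de Vries solitons. The same authors computed a table-top wave of the fully dispersive model with speed very close to $c_*$~\cite[Section~6]{DNW}. We are not aware of an existence result for the non-local bilayer system beyond small amplitude.

Large waves are known for related equations. We mention~\cite{AT,CWW} for solitary waves and bores of the bilayer Euler equations, and~\cite{EW,TWW} for the Whitham equation. Solitary waves of weakly nonlinear non-local systems for internal waves are constructed in~\cite{AS}. Large waves in the one-layer case $\gamma=0$ of~\eqref{GN}, which we do not consider, are studied numerically in~\cite{DK}.

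In this work we remove the smallness assumption, for the multipliers~\eqref{imp} among others:
\begin{enumerate}
\item bell-shaped solitary waves exist if and only if $1<c<c_*$;
\item if $\delta^2\neq\gamma$, they exist for every $q>0$;
\item they converge to a bore, along subsequences, as $c\to c_*$.
\end{enumerate}

There are two obstacles. First, the operator $L_i(h_i^3L_i\,\cdot)$ has in general no maximum principle when $h_i$ varies, and the energy does not keep the interface away from the walls. We prove an inequality (Proposition~\ref{P.mono}) showing that the full nonlinear operator nevertheless preserves monotonicity. It holds both for the layer which thickens under the crest and for the layer which thins. Second, the energy space for~\eqref{imp} is $H^{1/2}$, so that regularity is a critical problem. We obtain a H\"older estimate from a first integral of the equation. With these two facts we can deform the problem into an ordinary differential equation and use the Leray-Schauder degree.

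Several ingredients have precedents. Degree theory for bell-shaped solitary waves goes back to Benjamin, Bona and Bose~\cite{BBB}. Our first integral is analogous to the Hamiltonian identity of Cabr\'e and Sol\`a-Morales~\cite{CS}, and the H\"older estimate ends with a form of Widman's hole-filling argument~\cite{Wi}. Stieltjes functions were used to study the Whitham kernel in~\cite{EW}. For maximum principles for the linear Laplacian built from a non-local gradient, see~\cite{BGR}.

\subsection{The traveling-wave problem}
A dot denotes differentiation with respect to $\zeta\in(-\delta^{-1},1)$, and a prime differentiation in space. Set
\[
\eta_i=\frac1{h_i},\qquad m=\gamma\eta_1+\eta_2,\qquad g_i=L_i\eta_i=\F_i\eta_i',\qquad p_i=\eta_i^{-3}g_i,\qquad \beta_1=\frac\gamma3,\quad\beta_2=\frac1{3\delta^2}.
\]
The functional of~\cite{DNW} is
\[
\E(\zeta)=\int_\RR m(\zeta)\zeta^2\dd x+\E_{\rm d}(\zeta),\qquad \E_{\rm d}(\zeta)=\sum_{i=1}^2\beta_i\int_\RR\eta_i^{-3}g_i^2\dd x.
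\]
As shown in~\cite[Section~1.2]{DNW}, a profile vanishing at infinity travels with speed $c$ if and only if $w=c\zeta$ and ${\rm d}\E(\zeta)=2\Lambda\zeta$, where $\Lambda=(\gamma+\delta)/c^2$. This equation reads
\begin{equation}\label{TW}
\D(\zeta)+\dot V(\zeta)=0,
\end{equation}
where
\[
\D(\zeta)={\rm d}\E_{\rm d}(\zeta)=-\sum_i\beta_i\dot\eta_i\big(2L_ip_i+3\eta_i^{-4}g_i^2\big),\qquad V(\zeta)=\zeta^2\big(m(\zeta)-\Lambda\big).
\]
We take $c>0$ throughout. The function $m$ is strictly convex, and its minimum point $\zeta_*$ is the conjugate state. We put
\[
\zeta_*=\frac{\delta-\sqrt\gamma}{\delta(1+\sqrt\gamma)},\qquad \Lambda_0=m(0)=\gamma+\delta,\qquad\Lambda_*=m(\zeta_*),\qquad
c_*^2=\frac{\Lambda_0}{\Lambda_*}=1+\frac{(\delta-\sqrt\gamma)^2}{\delta(1+\sqrt\gamma)^2}.
\]
Thus $1<c<c_*$ is equivalent to $\Lambda_*<\Lambda<\Lambda_0$.

\subsection{Statement of the results}
\begin{Definition}[Multipliers with convex kernel]\label{D.class}
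A multiplier $\F$ belongs to the class $\mathcal K_\theta$, where $0<\theta\le1/2$, if the following holds.
\begin{enumerate}
\item $\F$ is smooth and even, $0<\F\le\F(0)=1$, $\F(k)\gtrsim(1+|k|)^{-\theta}$, and $|\F^{(j)}(k)|\le C_j(1+|k|)^{-\theta-j}$ for all $j\geq0$.
\item If $K$ is the kernel of $\F$, so that $\F f=K*f$, then $x^{5/2}K''(x)$ is positive and non-increasing on $(0,\infty)$.
\end{enumerate}
\end{Definition}
The first condition is the strong admissibility of~\cite{DNW}. The second holds for instance when $K''(x)$ is a multiple of $x^{\theta-3}e^{-x}$. The example of main interest is treated in Appendix~\ref{S.app}.

\begin{Proposition}\label{P.imp}
The multipliers~\eqref{imp} belong to $\mathcal K_{1/2}$.
\end{Proposition}

\begin{Assumption}\label{A}
We fix $\gamma>0$, $\delta>0$, $\theta\in(0,1/2]$ and $\F_1,\F_2\in\mathcal K_\theta$.
\end{Assumption}

A continuous function is \emph{bell-shaped} if it is even, monotone on $(0,\infty)$, and tends to zero at infinity. It may have either sign. A \emph{bell-shaped solitary wave} is a non-zero bell-shaped solution of~\eqref{TW}, with values in $(-\delta^{-1},1)$, which is smooth with bounded derivatives.

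\begin{Theorem}\label{T.main}
Under Assumption~\ref{A}, there is a bell-shaped solitary wave of speed $c$ if and only if
\[1<c<c_*.\]
In particular there is none when $\delta^2=\gamma$. When $\delta^2\ne\gamma$, the following statements hold.
\begin{itemize}
\item Each such wave belongs to the Schwartz space $\mathcal S(\RR)$, has the sign of $\delta^2-\gamma$, and satisfies $\zeta'(x)\neq0$ for $x\ne0$.
\item There is a connected set of such waves $(c,\zeta)\in\RR\times\mathcal S(\RR)$ whose speeds fill $(1,c_*)$.
\item The norms $\Norm{1/h_i}_{L^\infty}$ and $\Norm{\zeta'}_{H^n}$, for each $n$, are bounded uniformly over all such waves.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T.min}
Suppose in addition that $\delta^2\ne\gamma$, and let $q>0$ be arbitrary. Let $\mathcal B_q$ be the set of bell-shaped $\zeta\in H^1(\RR)$ with values in $(-\delta^{-1},1)$ and $(\gamma+\delta)\Norm\zeta_{L^2}^2=q$. The infimum of $\E$ over $\mathcal B_q$ is attained at a bell-shaped solitary wave $\zeta$, whose speed satisfies
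\[c_*^{-2}<c^{-2}<\E(\zeta)/q<1.\]
\end{Theorem}

\begin{Theorem}\label{T.limits}
Under the same assumptions, let $\zeta_n$ be bell-shaped solitary waves with speeds $c_n$.
\begin{itemize}
\item If $c_n\to1$, then $\zeta_n\to0$ uniformly.
\item If $c_n\to c_*$, then $\zeta_n\to\zeta_*$ locally uniformly. Moreover there are $x_n\to\infty$ such that a subsequence of $\zeta_n(\cdot+x_n)$ converges in $C^\infty_{\rm loc}$ to a bore: a monotone solution of~\eqref{TW} with $c=c_*$, $\zeta(-\infty)=\zeta_*$ and $\zeta(+\infty)=0$.
\end{itemize}
\end{Theorem}

\begin{Remark}
The class $\mathcal K_\theta$ is smaller than the class allowed in~\cite{DNW} for small waves. Our non-existence and minimality statements concern bell-shaped profiles only. We prove neither uniqueness nor stability.
\end{Remark}

\section{Technical results}
We write $a\lesssim b$ when $a\le Cb$. Unless stated otherwise, $C$ depends only on $\gamma,\delta,\F_i$ and on regularity indices. In this section and the next we consider one multiplier $\F\in\mathcal K_\theta$, and we set $L=\partial_x\F$ and $s=1-\theta$. For $z>0$ let
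\[
k_j(z)=(-1)^jK^{(j)}(z),\qquad k_2(z)=\tfrac34z^{-5/2}\omega(z).
\]
The function $\omega$ is positive and non-increasing. The model case $\omega\equiv1$ corresponds to $K=|x|^{-1/2}$.

A symbol of negative order has an integrable kernel, which is smooth away from the origin and decays rapidly with its derivatives. In our case $|k_j(z)|\lesssim z^{-s-j}$; see~\cite[Chapter~VI, \S4]{St}. It follows that $k_0,k_1,k_2$ are positive and decreasing, and that
\begin{equation}\label{tent}
K=\int_0^\infty t_u\,k_2(u)\dd u,\qquad t_u(x)=(u-|x|)_+.
\end{equation}
For $f\in L^1+L^\infty$, smooth near $x$, we deduce
\begin{equation}\label{Lf}
Lf(x)=\int_0^\infty k_1(z)\big(f(x+z)-f(x-z)\big)\dd z,\qquad (Lf)'(x)=\int_\RR\big(f(y)-f(x)\big)k_2(|x-y|)\dd y.
\end{equation}
Here and below, singular integrals are principal values. If $f$ is odd and $y>0$, then
\begin{equation}\label{odd}
\F f(y)=\int_0^\infty\sG_b(y)f(b)\dd b,\qquad \sG_b(y)=K(y-b)-K(y+b)=\int_{|y-b|}^{y+b}k_1>0.
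\end{equation}
So $\F$ preserves the sign of an odd function on $(0,\infty)$. The same is true of convolution with any even integrable kernel which is non-increasing on $(0,\infty)$.

\begin{Lemma}[Kernel estimates]\label{L.kernel}~
\begin{enumerate}
\item The functions $z^{3/2}k_1$ and $2zk_1-k_0$ are non-negative and non-increasing.
\item On each bounded interval $(0,z_0]$ one has $k_1(z)\gtrsim z^{-1-s}$.
\item For $1\le p\le\infty$ and $N>0$ one has $\Norm{Lf}_{L^p}\lesssim N^s\Norm f_{L^p}+N^{s-1}\Norm{f'}_{L^p}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $\omega$ is non-increasing, $k_1\le\frac23zk_2$, and the first item follows by differentiation. By~\eqref{tent},
\[
\xi^2\F(\xi)=2\int_0^\infty(1-\cos\xi u)k_2(u)\dd u\le C\xi^2z^\theta+4k_1(z).
\]
Taking $\xi=\varepsilon/z$, with $\varepsilon$ a small constant, proves the second item for $z\le\varepsilon$, which suffices. For the third, split the first integral in~\eqref{Lf} at $z=1/N$.
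\end{proof}

\begin{Lemma}[The iterated kernel]\label{L.M}
Let $M=K*K$ and $O(z)=\int_0^\infty k_0(v)k_3(z+v)\dd v$. For $z>0$,
\[
-M'''(z)\ge4z^{-3}\omega(z)^2\qquad\text{and}\qquad -M'''(z)\ge2O(z).
\]
In particular $M''$ is positive and decreasing on $(0,\infty)$.
\end{Lemma}
\begin{proof}
Since $t_u''=\delta_u+\delta_{-u}-2\delta_0$, one has
\[-(t_u*t_v)'''(z)=\one_{u+v>z}+\one_{|u-v|>z}-2\,\one_{u>z}-2\,\one_{v>z}.\]
Also $O(z)=\int_0^\infty k_2(v)\big(vk_2(z)-\int_z^{z+v}k_2\big)\dd v$. Using~\eqref{tent} and integrating first in the larger variable, we get
\begin{align*}
-M'''(z)&=2\int_0^zk_2(v)\Big[\int_{\max(v,z-v)}^zk_2-\int_z^{z+v}k_2\Big]\dd v-\iint_{u,v>z}(2+\one_{|u-v|<z})k_2(u)k_2(v)\dd u\dd v,\\
-M'''(z)-2O(z)&=2\int_0^zk_2(v)\Big[\int_{\max(v,z-v)}^zk_2-vk_2(z)\Big]\dd v-k_1(z)^2-2k_2(z)\int_z^\infty vk_2(v)\dd v.
\end{align*}
The second expression is minus the third derivative of $\int_0^zk_0(v)k_0(z-v)\dd v$. In the model case this integral equals $\pi$, and $O(z)=2z^{-3}$. The model values of the two right-hand sides are therefore $4z^{-3}$ and $0$.

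It remains to show that each right-hand side is at least $\omega(z)^2$ times its model value. The subtracted terms are at most $\omega(z)^2$ times their model values. Each bracket is at least $\omega(z)b(v)$, where $b$ is the model bracket. The function $b$ is positive on $(0,z/2]$, decreasing on $[z/2,z]$ and negative at $z$, so it changes sign once, at some $v_0<z$. Moreover $\int_0^zv^{-5/2}b>0$, because the model value is non-negative. Hence
\[
\int_0^z\omega(v)v^{-5/2}b(v)\dd v\ge\omega(v_0)\int_0^zv^{-5/2}b(v)\dd v\ge\omega(z)\int_0^zv^{-5/2}b(v)\dd v.\qedhere
\]
\end{proof}

\section{A monotonicity inequality}
Fix $x>0$. For $b>0$ with $b\ne x$, set
\[
T_b=M''(|x-b|)-M''(x+b)>0.
\]
The aim of this section is the following result. Its constant does not depend on the oscillation of $\eta$.

\begin{Proposition}\label{P.mono}
Let $\eta$ be even, locally absolutely continuous, and bounded above and below by positive constants. Suppose that $\pm\eta'\ge0$ on $(0,\infty)$ and that $\eta=1$ near $x$. Then
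\[
\mathcal I:=\pm\Big(L(\eta^{-3}L\eta)+\tfrac32\eta^{-4}(L\eta)^2\Big)'(x)\ \ge\ \frac1{40}\int_0^\infty\min\big(1,\eta(b)^{-3}\big)\,T_b\,|\eta'(b)|\dd b.
\]
\end{Proposition}

We view $\eta$ as a superposition of steps, and first estimate the interaction of two steps.

\subsection{Interaction estimates}
The two \emph{sides} are the intervals $(0,x)$ and $(x,\infty)$. Let $E_a$ be the set of points beyond $a$ as seen from $x$: thus $E_a=(a,\infty)$ if $a>x$, and $E_a=(0,a)$ if $a<x$. Define
\begin{gather*}
j^\pm(y)=k_2(|x-y|)\pm k_2(x+y)>0,\qquad G_b=\sG_b(x),\qquad H_b=|\sG_b'(x)|=\int_{E_b}j^+,\qquad U_b=\sqrt{G_bH_b},\\
e_b(y)=\sG_b(y)j^-(y)-G_bj^+(y),\qquad D(a,b)=\int_{E_a}e_b.
\end{gather*}
By~\eqref{Lf}, $\int_0^\infty e_b=T_b$. The function $\sG_b$ vanishes at $0$, is increasing and convex on $(0,b)$, and is decreasing and convex on $(b,\infty)$.

To a point $a\ne x$ we attach the numbers
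\[
r=|x-a|,\qquad R=x+a,\qquad u=\sqrt{r/R},\qquad\bar\omega=\int_r^R\omega z^{-3}\dd z\Big/\int_r^Rz^{-3}\dd z\in[\omega(R),\omega(r)].
\]
Lemma~\ref{L.M} and the Cauchy-Schwarz inequality give
\begin{equation}\label{Tlow}
T_a\ge\frac{64}9\int_r^Rz^2k_2^2\dd z\ge2\bar\omega^2r^{-2}(1-u^4).
\end{equation}
If $f\ge0$ on $(r,\infty)$ and $f$ is non-decreasing on $(r,R)$, Chebyshev's integral inequality for the measure $z^{-3}\dd z$ on $(r,R)$ gives
\begin{equation}\label{comp}
\int_r^\infty fk_2\dd z\le\bar\omega\int_r^\infty f\,\tfrac34z^{-5/2}\dd z.
\end{equation}
In particular $G_a\le\bar\omega r^{-1/2}(1-u)$. With $\varpi=\frac12\bar\omega r^{-3/2}$, we obtain
\begin{equation}\label{GH}
\varpi G_a\le\frac{T_a}{4(1+u+u^2+u^3)},\qquad H_a\le\begin{cases}\varpi(1+u^3)&\text{if }a>x,\\ \varpi(1-u^3)&\text{if }a<x,\end{cases}\qquad U_a^2\le\frac{T_a}4.
\end{equation}

\begin{Lemma}\label{L.same}
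If $a,b$ lie on the same side, then $D(a,b)\ge-T_b/8$. If $a\in E_b$, then also $D(a,b)\le T_b/2$.
\end{Lemma}
\begin{proof}
In this proof $r,R,u,\varpi$ are attached to $b$. For $y\in E_b$ and $v=|y-b|$, one has $\sG_b(y)\le k_0(v)$ and $j^-(y)\le k_2(r+v)-k_2(R+v)$. If $a\in E_b$, Lemma~\ref{L.M} therefore yields
\[D(a,b)\le\int_{E_b}\sG_bj^-\le\int_r^RO\le T_b/2.\]

We turn to the lower bound. Since $zk_2$ decreases, $j^-(y)/j^+(y)\ge\min(x/y,y/x)$. For $y$ between $x$ and $b$ we claim that $\sG_b(y)/G_b\ge\max(x/y,y/x)$. When $b>x$ this follows from convexity. When $y>b$, we have $|\sG_b'(y)|=\int_{y-b}^{y+b}k_2$, and
\[
\sG_b''(y)\ge\frac52\int_{y-b}^{y+b}\frac{k_2(z)}z\dd z\ge\frac5{2y}|\sG_b'(y)|
\]
by the inequalities of Chebyshev and Jensen. Hence
\begin{equation}\label{inner}
y^{5/2}|\sG_b'(y)|\ \text{ is non-increasing, and }\ |\sG_b'(y)|\ge\frac3{2y}\sG_b(y),\qquad\text{for }y>b.
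\end{equation}
This proves the claim for $b<x$.

Thus $e_b\ge0$ between $x$ and $b$. Suppose that $\sG_b\ge G_b$ on $E'=\{y\in E_b:|y-b|<v_0\}$ for some $v_0\ge0$. Then
\[
-D(a,b)\le G_b\tilde H,\qquad\text{where }\tilde H=H_b-\int_{E'}j^-.
\]
By~\eqref{GH}, it suffices to choose $v_0$ so that $\tilde H\le\frac12\varpi(1+u+u^2+u^3)$.

If $b>x$, we may take $v_0=r$. By~\eqref{comp},
\[
\tilde H\le k_1(2r)+2k_1(R)-k_1(2R)\le\varpi\big(2^{-3/2}(1-u^3)+2u^3\big)\le\tfrac12\varpi(1+3u^3).
\]
If $b<x$ and $u\ge1/2$, we take $v_0=0$. Then $\tilde H\le\frac78\varpi$, while $1+u+u^2+u^3\ge\frac{15}8$.

If $b<x$ and $u<1/2$, then $R>4r$ and $b=(R-r)/2>r$. We may take $v_0=2r/3$, because Lemma~\ref{L.kernel} gives
\[
\sG_b(b-v_0)-G_b=\int_{2r/3}^rk_1-\int_{R-5r/3}^Rk_1\ge rk_1(r)\Big(\frac13-\int_{7/3}^4t^{-3/2}\dd t\Big)>0.
\]
Using~\eqref{comp} and $(R-2r/3)^{-3/2}\le2R^{-3/2}$, we find
\[
\tilde H=\int_{5r/3}^Rk_2+\int_{R-2r/3}^Rk_2\le(3/5)^{3/2}\varpi<\tfrac12\varpi.\qedhere
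\]
\end{proof}

\begin{Lemma}\label{L.cross}
If $a,b$ lie on opposite sides, then $-\frac58\sqrt{T_a}\,U_b\le D(a,b)\le0$. If $b\in E_a$, then $D(a,b)\le T_b+\frac58\sqrt{T_a}\,U_b$.
\end{Lemma}
\begin{proof}
For opposite sides, $\sG_b\le G_b$ on $E_a$, so $D(a,b)\le0$. Put $\lambda=H_b/G_b$ and
\[
I=\frac1{G_b}\int_0^ae_b\quad\text{if }b>\max(a,x),\qquad I=\frac1{G_b}\int_a^\infty e_b\quad\text{if }b<\min(a,x).
\]
Since $\int_0^\infty e_b=T_b$, the two remaining assertions amount to $I\ge-\frac58\sqrt{\lambda T_a}$. Now $r,R,u,\bar\omega$ are attached to $a$.

\emph{Case $b>\max(a,x)$.} By convexity, $\lambda\ge1/x$ and $\sG_b\ge G_b\ell$ on $(0,a)$, where $\ell(y)=(1+\lambda(y-x))_+$. Hence $I\ge\Phi(\lambda):=\int_0^a(\ell j^--j^+)$. If $a>x$ and $\lambda\ge\max(1/r,1/x)$, then
\[\Phi'(\lambda)=\int_{-1/\lambda}^rz\,j^-(x+z)\dd z\ge0,\]
because $j^-(x+z)\ge j^-(x-z)$ for $0<z<x$. When $a>x$ we may therefore decrease $\lambda$, and assume that $\lambda=1/x$ or $1/x\le\lambda\le1/r$.

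Extend $\ell$ as an odd function and let $f(z)=1-\ell(x-z)$. If $a>x$, then $f(z)=\lambda z$ for $|z|\le r$. So, whether $a>x$ or $a<x$,
\[
\Phi(\lambda)=-\int_{x-a}^{x+a}f(z)k_2(|z|)\dd z=-\int_r^Rfk_2.
\]
We have $0\le f\le\lambda z$ for $z>0$, and $f\le\max(1,z/x)$ for $z\le2x$. Splitting at $1/\lambda$ and $x$ gives
\[\int_0^{2x}f^2z^{-2}\dd z\le\lambda+(\lambda-1/x)+1/x=2\lambda.\]
The same bound holds on $(r,R)$. Indeed, if $a<x$ then $R<2x$. If $a>x$ then $R=2x+r$, and $(2x,R)$ contributes no more than $(0,r)$. The Cauchy-Schwarz inequality and~\eqref{Tlow} now give $\Phi(\lambda)^2\le\frac9{32}\lambda T_a$, which suffices.

\emph{Case $b<\min(a,x)$.} We rescale so that $x=1$. Then $\lambda\ge3/2$ by~\eqref{inner}. By~\eqref{comp},
\begin{equation}\label{Gamma}
\Gamma:=\int_r^\infty\min(\lambda z,1)k_2\dd z\le\bar\omega\min\Big(\frac{9\sqrt\lambda}{16\,r},\frac1{2r^{3/2}}\Big).
\end{equation}
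Indeed the model integral equals $(\frac32t-t^2)\sqrt\lambda/r$ if $t=\sqrt{\lambda r}\le1$, and $\frac12r^{-3/2}$ otherwise. By convexity $\sG_b\ge G_b\ell$ on $(a,\infty)$, where now $\ell(y)=\min\big(2,(1-\lambda(y-1))_+\big)$. Note that $\ell-1$ is odd about $y=1$.

If $a>1$, it follows that
\begin{equation}\label{I1}
-I\le\Gamma+2k_1(R)\le\Gamma+2^{-3/2}\bar\omega.
\end{equation}
If $a<1$, we also keep the convexity remainder on $(a,1)$. For $0<z<r$, \eqref{inner} and a power series expansion give
\[
\sG_b(1-z)-G_b(1+\lambda z)\ge H_b\int_0^z\big((1-t)^{-5/2}-1\big)\dd t\ge\frac54H_b\frac{z^2}{1-z}.
\]
Moreover $j^-(1-z)\ge(1-z)k_2(z)\ge\frac34\bar\omega(1-z)z^{-5/2}$. The remainder thus adds at least $\frac{15}8\lambda\bar\omega\sqrt r$ to $I$, and
\begin{equation}\label{I2}
-I\le\Gamma+3k_1(R)-\tfrac{15}8\lambda\bar\omega\sqrt r\le\Gamma+\bar\omega\Big(\tfrac32(2-r)^{-3/2}-\tfrac{45}{16}\sqrt r\Big).
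\end{equation}

Suppose $r\le2/3$. The parenthesis in~\eqref{I2} is less than $1$, and it is negative for $r\ge1/5$. Hence the last terms of~\eqref{I1} and~\eqref{I2} are both at most $\bar\omega\sqrt\lambda/(5r)$. Also $u^2\le1/2$, so $T_a\ge\frac32\bar\omega^2r^{-2}$. The result follows from~\eqref{Gamma} and $\frac9{16}+\frac15<\frac58\sqrt{3/2}$.

Suppose $r>2/3$ and $a<1$. The convex function $\frac12r^{-3/2}+\frac32(2-r)^{-3/2}-\frac{45}{16}\sqrt r$ is negative at $r=2/3$ and at $r=1$, so $I\ge0$.

Suppose finally $r>2/3$ and $a>1$. Then $r(1-u^2)=2u^2$ and $u^2\ge1/4$. We use $I\ge-H_a$ together with
\[
\frac{H_a^2}{T_a}\le\frac{(1+u^3)^2}{16u^2(1+u^2)}\le\frac{1+u^2}{16u^2}\le\frac5{16}<\frac{25}{64}\lambda.\qedhere
\]
\end{proof}

\subsection{Summation; proof of Proposition~\ref{P.mono}}
Let ${\rm d}\sigma=|\eta'|\dd y$ on $(0,\infty)$, and write $\eta_a=\eta(a)$. Let $S_+$ be the side where $\eta\ge1$ and $S_-$ the side where $\eta\le1$. Put $\varepsilon_a=1$ on $S_+$ and $\varepsilon_a=-1$ on $S_-$. Since $\eta>0$, we have $\sigma(S_-)\le1$.

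The function $g=\pm L\eta$ equals $\int\sG_b\dd\sigma(b)$, and $\mathcal I=(L(\eta^{-3}g))'(x)\pm3g(x)g'(x)$. Furthermore,
\[
\eta(y)^{-3}=1-3\int\varepsilon_a\eta_a^{-4}\one_{E_a}(y)\dd\sigma(a),\qquad\pm g'(x)=\int\varepsilon_aH_a\dd\sigma(a).
\]
The measure $\sigma$ is finite and vanishes near $x$. We may therefore use~\eqref{Lf} and Fubini's theorem to get
\[
\mathcal I=\int T_b\dd\sigma(b)+3\iint\varepsilon_a\Big[(1-\eta_a^{-4})H_aG_b-\eta_a^{-4}D(a,b)\Big]\dd\sigma(a)\dd\sigma(b).
\]
Set $Y_a=\int_{E_a}U\dd\sigma$ and $Y_*=\int_{S_+}U\dd\sigma$, and define
\[
P^2=\int_{S_+}\eta^{-3}T\dd\sigma,\quad Q^2=\int_{S_-}T\dd\sigma,\quad S^2=4\int_{S_+}\eta^{-5}Y^2\dd\sigma,\quad Z=\int_{S_+}\eta^{-4}\sqrt T\,Y\dd\sigma.
\]
By Cauchy-Schwarz, $Z\le\frac12PS$. Integrating the derivative of $\eta^{-4}Y^2$ along $S_+$ and using $2U\le\sqrt T$, we find $Y_*^2\le S^2+Z$. We now split the double integral.

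For $a\in S_-$, the integrand equals $(\eta_a^{-4}-1)\int_{E_a}\sG_bj^-+D(a,b)$, which is at least $D(a,b)$. By Lemmata~\ref{L.same} and~\ref{L.cross} and $\sigma(S_-)\le1$, this region contributes at least
\[
-\tfrac38Q^2-\tfrac{15}8QY_*\ge-\tfrac38Q^2-\tfrac35Q^2-\tfrac32(S^2+Z).
\]
For $a\in S_+$ and $b\in S_-$, the integrand is non-negative.

It remains to consider $a,b\in S_+$. Since $1-\eta_a^{-4}=4\int_{S_+}\one_{E_t}(a)\eta_t^{-5}\dd\sigma(t)$, the first term of the bracket contributes
\[
12\int_{S_+}\eta_t^{-5}\Big(\int_{E_t}H\dd\sigma\Big)\Big(\int_{S_+}G\dd\sigma\Big)\dd\sigma(t)\ge3S^2.
\]
The measure $3\eta^{-4}\dd\sigma$ has mass $1-\eta_b^{-3}$ between $x$ and $b$, and mass at most $\eta_b^{-3}$ on $E_b$. The upper bounds in the two lemmata thus give
\[
3\iint_{S_+\times S_+}\eta_a^{-4}D(a,b)\dd\sigma(a)\dd\sigma(b)\le\int_{S_+}T\dd\sigma-\tfrac12P^2+\tfrac{15}8Z.
\]
Adding these estimates, we obtain
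\[
\mathcal I\ge\tfrac1{40}Q^2+\tfrac12P^2+\tfrac32S^2-\tfrac{27}{16}PS\ge\tfrac1{40}Q^2+\tfrac{13}{512}P^2\ge\tfrac1{40}(P^2+Q^2).
\]
This proves Proposition~\ref{P.mono}.\qed

\medskip
We apply the proposition to $\eta_i/\eta_i(x)$ for $i=1,2$. If $\zeta'\le0$ on $(0,\infty)$, the relevant sign is that of $-\dot\eta_i$, so the two layers contribute to $\D(\zeta)'$ with the same sign.

\begin{Corollary}\label{C.mono}
Let $\zeta\in H^1(\RR)$ be bell-shaped and non-zero, with $0\le\zeta\le a<1$. If $\zeta$ is constant near $x>0$, then
\[
\D(\zeta)'(x)\ge C_a^{-1}\int_0^\infty T_b\,|\zeta'(b)|\dd b>0,
\]
where $T_b$ is computed with either of the two kernels.
\end{Corollary}

\section{The regularized problem}
For $\tau\in[0,1]$ and $\Lambda\in\RR$ we consider
\begin{equation}\label{reg}
\G(\zeta):=-(1-\tau)\zeta''+\tau\D(\zeta)+\dot V(\zeta)=0.
\end{equation}
From now on a \emph{wave} is a non-zero bell-shaped solution of~\eqref{reg}, with values in $(-\delta^{-1},1)$, which is smooth with bounded derivatives. Since $\zeta'\in L^1$, interpolation gives $\zeta'\in H^n$ for all $n$. By~\eqref{odd}, the odd functions $\eta_i'$, $g_i$ and $p_i$ have the same sign on $(0,\infty)$. In sums over $i$, the functions $K$ and $k_j$ are those of $\F_i$.

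To define $\D$ on $H^1$ we write
\begin{equation}\label{AB}
\D(\zeta)=A'+B,\qquad A=-2\sum_i\beta_i\dot\eta_i\F_ip_i,\qquad B=\sum_i\beta_i\big(2\ddot\eta_i\zeta'\F_ip_i-3\dot\eta_i\eta_i^{-4}g_i^2\big).
\end{equation}

\begin{Lemma}[Regularity]\label{L.smooth}
For $\tau<1$, a non-zero bell-shaped weak solution $\zeta\in H^1(\RR)$ of~\eqref{reg} with values in $(-\delta^{-1},1)$ is a wave. Its derivatives are bounded in terms of $(1-\tau)^{-1}$, $|\Lambda|$, $\Norm{\eta_i}_{L^\infty}$ and $\Norm{\zeta'}_{L^\infty}$.
\end{Lemma}
\begin{proof}
The function $(1-\tau)\zeta'-\tau A\in L^2$ has derivative $\tau B+\dot V(\zeta)\in L^1+L^2$, so it is bounded. The kernels belong to $L^p$ for $1\le p<1/s$. Finitely many applications of Young's inequality to $A$ then give $\zeta'\in L^\infty$. Next, if $\zeta'$ lies in the H\"older space $C^t$ (in $L^\infty$ for $t=0$), then $A\in C^{t+\theta/2}$ and $B\in C^t$. Hence $\zeta'\in C^{t+\theta/2}$, and we iterate.
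\end{proof}

\subsection{A first integral}
\begin{Lemma}\label{L.integral}
Every wave satisfies
\begin{equation}\label{first}
V(\zeta(x))=\frac{1-\tau}2\zeta'(x)^2+\tau\sum_i\beta_i\Big(2\iint_{z<x<y}k_1(y-z)\big(\eta_i'(y)p_i(z)+p_i(y)\eta_i'(z)\big)\dd y\dd z-p_i(x)g_i(x)\Big).
\end{equation}
Moreover $V(\zeta)\in L^1$, $\int_\RR V(\zeta)\ge0$, and
\begin{equation}\label{range}
\Lambda_*\le m(\zeta(0))\le\Lambda<\Lambda_0.
\end{equation}
The middle inequality is strict if $\tau>0$.
\end{Lemma}
\begin{proof}
One has $\D(\zeta)\zeta'=\sum_i\beta_i\big((p_ig_i)'-2\eta_i'L_ip_i-2p_iL_i\eta_i'\big)$. Multiply~\eqref{reg} by $\zeta'$ and integrate over $(x,\infty)$. The kernel of $L_i$ is odd, so pairs of points in $(x,\infty)$ cancel, and~\eqref{first} follows. Since $zk_1(z)$ is integrable, each term of~\eqref{first} is integrable in $x$.

At $x=0$ we obtain
\begin{equation}\label{crest}
V(\zeta(0))=-4\tau\sum_i\beta_i\int_0^\infty\!\!\int_0^\infty k_1(y+z)|\eta_i'(y)|\,|p_i(z)|\dd y\dd z,
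\end{equation}
which proves the assertions on the middle inequality. Integrating~\eqref{first} against a bounded weight $\psi\ge0$ gives
\begin{equation}\label{virial}
\int\psi V(\zeta)\ge\tau\sum_i\beta_i\iint p_i(x)\eta_i'(y)W_\psi(x,y)\dd x\dd y,
\end{equation}
where
\[W_\psi(x,y)=2k_1(|x-y|)\Big|\int_y^x\psi\Big|-\psi(x)K(x-y).\]
For $\psi=1$ this is the kernel $2zk_1-k_0$ at $z=|x-y|$. By Lemma~\ref{L.kernel} it preserves the sign of odd functions, so $\int V(\zeta)\ge0$.

If $\Lambda\ge\Lambda_0$, strict convexity of $m$ would give $V<0$ strictly between $0$ and $\zeta(0)$. This contradicts $\int V(\zeta)\geq0$.
\end{proof}

Taking $\tau=1$ proves that $1<c<c_*$ is necessary in Theorem~\ref{T.main}. By~\eqref{range}, every wave also has the sign of $\zeta_*$, which is that of $\delta^2-\gamma$.

\emph{From now on we assume $\delta^2>\gamma$}, so that waves are non-negative. The other case is identical after replacing $\zeta$ by $-\zeta$, which exchanges the roles of the layers and moves the upper wall from $1$ to $\delta^{-1}$.

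Fix $\bar\zeta\in(0,1)$ such that $\dot V>0$ on $[\bar\zeta,1)$ whenever $\Lambda\le\Lambda_0$. If $\zeta\ge0$ is bell-shaped and smooth near $0$, then $g_i(0)=0$, and~\eqref{Lf} gives
\begin{equation}\label{D0}
\D(\zeta)(0)=-4\sum_i\beta_i\dot\eta_i(\zeta(0))\int_0^\infty k_1p_i\ge0.
\end{equation}
For a wave we deduce $\dot V(\zeta(0))\le0$. Hence
\begin{equation}\label{ampl}
0\le\zeta<\bar\zeta,\qquad\Norm{\zeta'}_{L^1}\le2.
\end{equation}
In particular $|\eta_i'|$ is comparable with $|\zeta'|$, and $|p_i|$ with $|g_i|$, uniformly over all waves.

\subsection{Uniform estimates}
\begin{Lemma}[H\"older estimate]\label{L.holder}
There is $\alpha\in(0,s)$ such that the waves with $\tau\ge1/2$ are bounded in $C^{\alpha/2}(\RR)$. For $x\geq0$ in any fixed bounded interval, they satisfy
\begin{equation}\label{top}
\zeta(0)-\zeta(x)\lesssim|V(\zeta(0))|^{1/2}x^s.
\end{equation}
\end{Lemma}
\begin{proof}
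By~\eqref{odd} and Lemma~\ref{L.kernel}, $|p_i|\gtrsim\rho^{-s}\int_\rho^{2\rho}|\zeta'|$ on $[\rho,2\rho]$, for bounded $\rho$. Restricting~\eqref{crest} to $[\rho,2\rho]^2$ gives $\big(\int_\rho^{2\rho}|\zeta'|\big)^2\lesssim|V(\zeta(0))|\rho^{2s}$. A dyadic sum yields~\eqref{top}.

Now let $x_0>0$, $d=\min(x_0,1)$ and $0<\rho\le d/10$. Define
\[
\mu=\int_{|y-x_0|<\rho}|\zeta'|\dd y,\qquad\nu=\int_{|y-x_0|>\rho}\Big(\frac\rho{|y-x_0|}\Big)^s|\zeta'|\dd y.
\]
We use~\eqref{virial} with $\psi(x)=\min\big(1,(2-|x-x_0|/\rho)_+\big)$. Its left-hand side is $O(\rho)$. Note that $|p_i|\lesssim|\cdot|^{-s}*|\zeta'|$, and that $p_i(x)\eta_i'(y)$ has the sign of $xy$. The kernel $W_\psi$ vanishes when $x,y<0$. Three regions remain.

If $xy<0$, then $W_\psi\le C\rho(|x|+x_0)^{-1-s}$. This region contributes at least $-C\rho x_0^{-2s}$.

If $x>0$ and $|y-x_0|<\rho$, then $\psi\ge\psi(x)$ between $x$ and $y$. Since $k_0\le2zk_1$, we get $W_\psi\ge0$. For $x-x_0\in[2\rho,3\rho]$ we have moreover $W_\psi\gtrsim\rho^{-s}$ and $|p_i(x)|\gtrsim\mu\rho^{-s}$. This region contributes at least $C^{-1}\mu^2\rho^{1-2s}$.

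If $x,y>0$ and $|y-x_0|>\rho$, then $W_\psi\ge0$ unless $|x-x_0|<2\rho$. In the latter case, using $k_0\le2zk_1$ again,
\[
W_\psi\ge-C|x-y|^{-s}\min(1,|x-y|/\rho)\ge-C'|y-x_0|^{-s}.
\]
As $\int_{|x-x_0|<2\rho}|p_i|\lesssim\rho^{1-s}(\mu+\nu)$, this region contributes at least $-C\rho^{1-2s}(\mu+\nu)\nu$.

Altogether $\mu^2\lesssim(\mu+\nu)\nu+(\rho/d)^{2s}$, and so $\mu\lesssim\nu+(\rho/d)^s$. The function $\Theta(\rho)=\mu+\nu$ satisfies $\Theta\le2$ and $\rho\Theta'=s\nu$. Therefore
\[\rho\Theta'\ge\alpha\Theta-C(\rho/d)^s\]
for some $\alpha\in(0,s)$. Integrating from $\rho$ to $d/10$ gives $\mu\lesssim(\rho/d)^\alpha$. For $\rho\le1/100$ we conclude that $\mu\lesssim\rho^{\alpha/2}$, by this bound if $x_0\ge\sqrt\rho$ and by~\eqref{top} otherwise.
\end{proof}

\begin{Lemma}[Higher derivatives]\label{L.high}
For each $n$, uniformly over all waves and all $\tau\in[0,1]$,
\begin{equation}\label{unif}
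\Norm{\zeta'}_{H^n}+\Norm{V(\zeta)}_{L^1}+\Norm{\dot V(\zeta)}_{L^2}\lesssim1.
\end{equation}
\end{Lemma}
\begin{proof}
By~\eqref{first} and~\eqref{reg}, it suffices to bound the first term.

Suppose $\tau\le1/2$, and set $N^2=1+\Norm{\zeta''}_{L^\infty}$. Then $|\zeta'|\lesssim N$, and Lemma~\ref{L.kernel} gives successively $|g_i|\lesssim N^s$, $|g_i'|\lesssim N^{1+s}$ and $|\D(\zeta)|\lesssim N^{2s}$. The equation yields $N^2\lesssim N^{2s}$, so $N\lesssim1$. We conclude by Lemma~\ref{L.smooth} and interpolation with~\eqref{ampl}.

Suppose $\tau\ge1/2$. The dyadic block of $\eta_i'$ at frequency $2^j$ is $O(1)$ in $L^1$, and it is $O(2^{j(1-\alpha/2)})$ in $L^\infty$ by Lemma~\ref{L.holder}. Hence $\Norm{\eta_i'}_{H^{\kappa-1/2}}\lesssim1$ with $\kappa=\alpha/5$. Fix $n\ge3$ and define $E,N\ge1$ by
\[
E=1+\sum_i\Norm{\partial^ng_i}_{L^2}=N^{n+s-1/2-\kappa}.
\]
Then $\Norm{\eta_i'}_{H^{n-1+s}}\lesssim E$. Splitting frequencies at $N$, we obtain for $f=\eta_i$ and $g=g_i$
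\begin{align*}
\Norm{\partial^jf}_{L^2}&\lesssim N^{j-1/2-\kappa}\quad(1\le j\le n),&\Norm{\partial^jf}_{L^\infty}&\lesssim N^{j-\kappa}\quad(1\le j<n),\\
\Norm{\partial^jg}_{L^2}&\lesssim N^{j+s-1/2-\kappa}\quad(1\le j\le n),&\Norm{\partial^jg}_{L^\infty}&\lesssim N^{j+s-\kappa}\quad(0\le j<n).
\end{align*}
By the chain and product rules, these bounds hold when $f$ is any smooth function of $\zeta$, and when $g=p_i$. Each of the following remainders is a sum of products of at least two such factors. With Lemma~\ref{L.kernel}, this gives
\begin{gather*}
\Norm{L_i(\dot\eta_i\partial^n\zeta-\partial^n\eta_i)}_{L^2}+\Norm{\partial^np_i-\eta_i^{-3}\partial^ng_i}_{L^2}\lesssim EN^{-\kappa},\\
\Big\lVert\partial^n\D(\zeta)+2\sum_i\beta_i\dot\eta_iL_i\partial^np_i\Big\rVert_{L^2}\lesssim EN^{s-\kappa}.
\end{gather*}
Also $\partial^n\zeta$ and $\partial^n\dot V(\zeta)$ are $O(EN^{-s})$ in $L^2$. Apply $\partial^n$ to~\eqref{reg}, test with $\partial^n\zeta$, and use the skew-symmetry of $L_i$. We find
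\[
(1-\tau)\Norm{\partial^{n+1}\zeta}_{L^2}^2+2\tau\sum_i\beta_i\int\eta_i^{-3}(\partial^ng_i)^2\lesssim E^2N^{-\kappa}.
\]
Thus $(E-1)^2\lesssim E^2N^{-\kappa}$, which bounds $N$ and $E$.
\end{proof}

We shall use repeatedly the following elementary fact:
\begin{equation}\label{double}
V(z)=\dot V(z)=0\quad\Longleftrightarrow\quad z=0\ \text{ or }\ (z,\Lambda)=(\zeta_*,\Lambda_*).
\end{equation}

\begin{Lemma}[Compactness]\label{L.compact}
Let $I\subset(\Lambda_*,\Lambda_0)$ be a compact interval. The set $\Sigma_I$ of waves $(\tau,\Lambda,\zeta)$ with $\Lambda\in I$ is compact in $[0,1]\times I\times\mathcal S(\RR)$.
\end{Lemma}
\begin{proof}
Here constants may depend on $I$. By~\eqref{double}, $z^2\lesssim|V(z)|+\dot V(z)^2$ on $[0,\bar\zeta]$. So~\eqref{unif} bounds $\Norm\zeta_{L^2}$, and monotonicity gives $\zeta(x)\lesssim|x|^{-1/2}$. In particular $V(\zeta(x))\gtrsim\zeta(x)^2$ for large $x$.

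Integrate~\eqref{first} over $(2R,\infty)$ and use the rapid decay of the kernels. For large $R$, any $j$ and any $\varepsilon\in(0,1]$,
\[
R\,\zeta(3R)^2\lesssim\int_R^\infty\zeta'^2+C_jR^{-j}\le\zeta(R)\sup_{x>R}|\zeta'|+C_jR^{-j}\le C_\varepsilon\zeta(R)^{2-\varepsilon}+C_jR^{-j}.
\]
The last step is the Landau-Kolmogorov inequality on $(R,\infty)$, combined with~\eqref{unif}. A bound $\zeta\lesssim|x|^{-a}$ with $a\geq1/2$ thus improves to $\zeta\lesssim|x|^{-a-1/4}$. By iteration and interpolation, the waves form a bounded, hence relatively compact, subset of $\mathcal S(\RR)$. Their limits are non-zero by~\eqref{range}, so they are waves.
\end{proof}

\section{Construction of solitary waves}
\subsection{Degree theory; proof of Theorem~\ref{T.main}}
Let $X$ be the Banach space of even $\zeta\in H^1(\RR)$ with $\zeta'\in C_0(\RR)$. For $\zeta\in X$ set
\[
\zeta^\flat(x)=\Big(\min_{|y|\le|x|}\zeta(y)\Big)_+.
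\]
This function is bell-shaped, $0\le\zeta^\flat\le|\zeta|$, and $(\zeta^\flat)'\in\{0,\zeta'\}$ almost everywhere. Let $\tau<1$ and $\Lambda\in(\Lambda_*,\Lambda_0)$. The linearization of $\G$ at zero is the invertible Fourier multiplier
\[
\cL=-(1-\tau)\partial_x^2-\tfrac23\tau\big(\gamma L_1^2+\delta^{-1}L_2^2\big)+2(\Lambda_0-\Lambda).
\]
For $\zeta\in X$ with $\zeta(0)\le\bar\zeta$, we define
\[
\mathcal T(\zeta)=-\cL^{-1}(\G-\cL)(\zeta^\flat).
\]

\begin{Lemma}\label{L.T}
The map $(\tau,\Lambda,\zeta)\mapsto\mathcal T(\zeta)\in X$ is completely continuous when $(\tau,\Lambda)$ ranges over a compact subset of $[0,1)\times(\Lambda_*,\Lambda_0)$. Its non-zero fixed points are exactly the waves.
\end{Lemma}
\begin{proof}
Say that $f_n$ converges \emph{tightly} if it converges weakly-$*$ in $L^\infty$ and $\sup_n\int_{|x|>R}|f_n|\to0$ as $R\to\infty$. Convolution with an integrable kernel turns tight convergence into convergence in $L^1\cap C_0$, as one sees by approximating the kernel by test functions.

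Let $\zeta_n$ be bounded in $X$ and $\phi_n=\zeta_n^\flat$. These functions are uniformly Lipschitz and $\phi_n\lesssim|x|^{-1/2}$. Along a subsequence, $\phi_n\to\phi$ in $L^4\cap L^\infty$ and $\phi_n'\to\phi'$ tightly. With the notation~\eqref{AB}, it follows that $A(\phi_n)$ and $\F_i^2\phi_n'$ converge in $L^1\cap C_0$, that $B(\phi_n)$ converges tightly, and that $\dot V(\phi_n)-\ddot V(0)\phi_n$ converges in $L^2$. The limits are the corresponding expressions in $\phi$.

The operators $\cL^{-1}$, $\partial_x\cL^{-1}$ and $1+(1-\tau)\partial_x^2\cL^{-1}$ have symbols of negative order. Their kernels are thus integrable, and they depend continuously on $(\tau,\Lambda)$. Also $\cL^{-1}$ maps $L^2$ into $H^2$. Hence $\mathcal T(\zeta_n)$ converges in $X$. If $\zeta_n\to\zeta$, then $\phi=\zeta^\flat$. This proves compactness and continuity.

Waves are fixed points. Conversely, let $\zeta=\mathcal T(\zeta)$ and $\phi=\zeta^\flat$, so that
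\[\cL(\zeta-\phi)=-\G(\phi).\]
Suppose that $\zeta'$ has a positive maximum over $(0,\infty)$, at a point $x$. Then $\phi$ is constant near $x$, so $\G(\phi)$ is smooth there. The odd function $f=(\zeta-\phi)'$ is therefore smooth near $x$. It satisfies $f(x)>0$, and $f\le f(x)$ almost everywhere on $(0,\infty)$. Thus $f''(x)\le0$. By Lemma~\ref{L.M} and the analogue of~\eqref{Lf} for $M$,
\[
L_i^2f(x)=\int_0^\infty\Big[\big(f(y)-f(x)\big)\big(M''(|x-y|)-M''(x+y)\big)-2f(x)M''(x+y)\Big]\dd y\le0.
\]
Hence $\cL f(x)>0$. But $\cL f(x)=-\tau\D(\phi)'(x)\le0$ by Corollary~\ref{C.mono}, a contradiction. So $\zeta$ is non-increasing on $(0,\infty)$. It follows that $\zeta=\phi$ and $\G(\zeta)=0$, and Lemma~\ref{L.smooth} applies.
\end{proof}

Fix $I$ as in Lemma~\ref{L.compact}. For large $C$, all waves with $\Lambda\in I$ lie in the open set
\[
\Omega=\{\zeta\in X:\ \Norm\zeta_X<C,\ C^{-1}<\zeta(0)<\bar\zeta\}.
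\]
The degree of ${\rm Id}-\mathcal T$ on $\Omega$ is therefore defined, and independent of $(\tau,\Lambda)\in[0,1)\times I$.

\begin{Lemma}
This degree is $\pm1$.
\end{Lemma}
\begin{proof}
For $\tau=0$ the equation is $\zeta''=\dot V(\zeta)$. It has exactly one wave $\zeta_0$, whose height is the first positive zero of $V$; this zero is simple. We have $\zeta_0>0$ and $\zeta_0'<0$ on $(0,\infty)$.

Let $\zeta=\zeta_0+\varphi$ with $\varphi$ small in $X$. Then $\Norm{\zeta-\zeta^\flat}_{L^\infty}\le2\Norm\varphi_{L^\infty}$. On any fixed interval $[0,R]$,
\[
0\le\zeta-\zeta^\flat\le\int_0^R(\zeta')_+\le\Norm{\varphi'}_{L^\infty}\,\big|\{x\in[0,R]:|\zeta_0'(x)|\le\Norm{\varphi'}_{L^\infty}\}\big|=o(\Norm\varphi_X).
\]
Since $R$ is arbitrary, $\Norm{\zeta(\zeta-\zeta^\flat)}_{L^2}=o(\Norm\varphi_X)$. For $\tau=0$, $\G-\cL$ is a pointwise nonlinearity vanishing to second order. So ${\rm Id}-\mathcal T$ is Fr\'echet differentiable at $\zeta_0$, with derivative $\cL^{-1}(-\partial_x^2+\ddot V(\zeta_0))$.

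The $L^2$ kernel of $-\partial_x^2+\ddot V(\zeta_0)$ is spanned by the odd function $\zeta_0'$. The derivative is thus injective on $X$, and the index of $\zeta_0$ is $\pm1$.
\end{proof}

We now prove Theorem~\ref{T.main}. Since the degree is not zero, the Leray-Schauder continuation theorem~\cite{LS} gives, for each $\tau<1$, a compact connected set of fixed points $(\Lambda,\zeta)$ which projects onto $I$. By Lemma~\ref{L.compact}, a sequence of these sets converges in the Hausdorff metric as $\tau\to1$. The limit is a continuum of solitary waves which projects onto $I$. This proves existence for every $c\in(1,c_*)$.

To obtain one connected set, exhaust $(\Lambda_*,\Lambda_0)$ by increasing compact intervals $I_j$, and fix $\Lambda_1\in I_1$. Let $Z_j$ be the set of solitary waves with $\Lambda=\Lambda_1$ which lie on a continuum of solitary waves with projection $I_j$. It is compact, again by Hausdorff convergence. A continuum with projection $I_j$ contains one with projection $I_{j-1}$, so the sets $Z_j$ have the finite intersection property. The continua through a common point of all the $Z_j$ have the required union.

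Rapid decay and the uniform bounds follow from Lemma~\ref{L.compact}, \eqref{ampl} and~\eqref{unif}. It remains to exclude that $\zeta'(x)=0$ at some $x>0$. In that case $\zeta''(x)=0$ by monotonicity, and $\D(\zeta)'(x)=0$ by~\eqref{TW}. Let $\chi$ be a cut-off function equal to $1$ near $0$, with $0\le\chi\le1$. Let $\zeta_h$ be the bell-shaped function with
\[\zeta_h'(y)=\zeta'(y)\big(1-\chi((|y|-x)/h)\big).\]
As $\zeta'$ vanishes to second order at $x$, we have $\zeta_h\to\zeta$ in $H^t$ for all $t<7/2$, as $h\to0$. Choosing $t>2s+3/2$ gives $\D(\zeta_h)\to\D(\zeta)$ in $H^{t-2s}\subset C^1$. Corollary~\ref{C.mono} and Fatou's lemma then yield $\D(\zeta)'(x)>0$, a contradiction.\qed

\subsection{Minimization; proof of Theorem~\ref{T.min}}
Let $\mathcal C$ be the cone of non-negative bell-shaped functions in $H^1(\RR)$. For $\tau\in(\bar\zeta,1]$ set
\[
\cJ_\tau(\zeta)=\frac{1-\tau}2\Norm{\zeta'}_{L^2}^2+\tau\E_{\rm d}(\zeta)+\int\zeta^2(m(\zeta)-\Lambda_0)\dd x,\qquad
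\mathcal C_\tau=\{\zeta\in\mathcal C:\ \zeta(0)\le\tau,\ \Lambda_0\Norm\zeta_{L^2}^2\le q\}.
\]
On $\mathcal B_q$ one has $\cJ_1=\E-q$. This is non-negative for non-positive profiles, since $\zeta_*>0$. On the other hand, let $\phi\in\mathcal B_q\cap\mathcal C$. The profile $\sqrt h\,\phi(h\,\cdot)\in\mathcal B_q$ gives the value $\dot m(0)\sqrt h\int\phi^3+O(h)$, which is negative for small $h$, uniformly in $\tau$.

\begin{Lemma}
For $\tau\in(\bar\zeta,1)$, the functional $\cJ_\tau$ has a minimizer $\zeta_\tau$ on $\mathcal C_\tau$. It is a wave, and it belongs to $\mathcal B_q$.
\end{Lemma}
\begin{proof}
A minimizing sequence is bounded in $H^1$ and is $O(|x|^{-1/2})$. A subsequence thus converges weakly in $H^1$ and strongly in $L^3\cap L^\infty$. The last term of $\cJ_\tau$ converges, and the other two are lower semicontinuous. The limit $\zeta$ is a minimizer. It is not zero, since the infimum is negative.

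The two constraints are convex and hold strictly at $0$. The Kuhn-Tucker theorem therefore provides $\Lambda\le\Lambda_0$ and $\mu\ge0$ such that
\[
\langle\G(\zeta),\phi\rangle+2\mu\phi(0)\ge0\quad\text{for all }\phi\in\mathcal C,\qquad\text{with equality for }\phi=\zeta.
\]
Moreover $\zeta(0)=\tau$ if $\mu>0$, and $\zeta\in\mathcal B_q$ if $\Lambda<\Lambda_0$. Equality also holds for $\phi=(\zeta-t)_+$ with $t>0$, because $\phi$ and $\zeta-\phi$ both belong to $\mathcal C$. For compactly supported $\phi$, the left-hand side equals
\[
2\int_0^\infty\big((1-\tau)|\zeta'|+\Xi\big)|\phi'|\dd x,\qquad\Xi(x)=\mu+\tau A(x)+\int_0^x\big(\tau B+\dot V(\zeta)\big).
\]
Hence $(1-\tau)|\zeta'|+\Xi\ge0$ almost everywhere on $(0,\infty)$, with equality where $\zeta'\ne0$. In other words,
\[(1-\tau)|\zeta'|=\max(-\Xi,0).\]
As in Lemma~\ref{L.smooth}, Young's inequality shows that $\zeta'$ is locally bounded. So $A$ and $\Xi$ are continuous, and $\Xi(0)=\mu$.

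Suppose that $(x_1,x_2)$ is a component of $\{x>0:\Xi(x)>0\}$. On this interval $\zeta$ is constant and $\Xi'=\tau\D(\zeta)+\dot V(\zeta)$. Corollary~\ref{C.mono} gives $\Xi''>0$ there. Either $\Xi(x_1)=0$, or $x_1=0$ and $\mu>0$. In the second case $\zeta(0)>\bar\zeta$, so $\Xi'(0)>0$ by~\eqref{D0}. In both cases $\Xi'$ is positive and increasing on $(x_1,x_2)$. This forces $x_2=\infty$, so $\zeta$ has compact support. But then $\Xi'\to0$ at infinity, a contradiction.

Thus $\Xi\le0$, $\mu=0$ and $(1-\tau)\zeta'=\Xi$. This is the equation $\G(\zeta)=0$. By Lemma~\ref{L.smooth}, $\zeta$ is a wave. By~\eqref{range}, $\Lambda<\Lambda_0$, so $\zeta\in\mathcal B_q$.
\end{proof}

We let $\tau\to1$, and denote by $\Lambda_\tau$ the multiplier of $\zeta_\tau$. By~\eqref{range} and~\eqref{unif}, along a sequence, $\Lambda_\tau\to\Lambda$ and $\zeta_\tau\to\zeta$ in $C^\infty_{\rm loc}$, in $L^3\cap L^\infty$, and weakly in $H^1$. Every $\phi\in\mathcal B_q\cap\mathcal C$ belongs to $\mathcal C_\tau$ for $\tau$ close to $1$, so
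\[
\cJ_1(\zeta)\le\liminf\cJ_\tau(\zeta_\tau)\le\inf_{\mathcal B_q}\cJ_1<0.
\]
Hence $\zeta\ne0$, and $\zeta$ is a solitary wave. Lemma~\ref{L.integral} gives $\Lambda\in(\Lambda_*,\Lambda_0)$. By Lemma~\ref{L.compact} the convergence then holds in $\mathcal S(\RR)$. So $\zeta$ belongs to $\mathcal B_q$ and minimizes $\E$, with $\E(\zeta)<q$. Finally, $\int V(\zeta)\ge0$ gives $q/c^2\le\int m(\zeta)\zeta^2<\E(\zeta)$.\qed

\section{Limiting behavior; proof of Theorem~\ref{T.limits}}
By~\eqref{ampl} and~\eqref{unif}, any sequence of translates of the $\zeta_n$ has a subsequence which converges in $C^\infty_{\rm loc}$, with uniformly bounded derivatives. The kernels are integrable, so the limit $\zeta$ solves~\eqref{TW} at the limiting speed. By Fatou's lemma, $V(\zeta)\in L^1$ and $\dot V(\zeta)\in L^2$. The limits of $\zeta$ at $\pm\infty$ therefore satisfy~\eqref{double}.

Let $c_n\to1$. If $\zeta_n(0)$ did not tend to zero, a subsequence would converge to a non-zero even solution, monotone on $(0,\infty)$. By~\eqref{double} it would vanish at infinity. It would thus be a wave with $\Lambda=\Lambda_0$, contrary to~\eqref{range}.

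Let $c_n\to c_*$. By~\eqref{range}, $\zeta_n(0)\to\zeta_*$ and $V(\zeta_n(0))\to0$. Then~\eqref{top} shows that $\zeta_n\to\zeta_*$ locally uniformly. For large $n$, choose $x_n>0$ with $\zeta_n(x_n)=\zeta_*/2$; then $x_n\to\infty$. Any limit of $\zeta_n(\cdot+x_n)$ is non-increasing on $\RR$ and equals $\zeta_*/2$ at the origin. By~\eqref{double}, it tends to $\zeta_*$ at $-\infty$ and to $0$ at $+\infty$.\qed

\appendix
\section{The fully dispersive kernel}\label{S.app}
We prove Proposition~\ref{P.imp}. The class $\mathcal K_{1/2}$ is invariant under dilations, so it suffices to treat $\F^{\rm imp}$. The first condition of Definition~\ref{D.class} is~\cite[Proposition~1.3]{DNW}.

We have $\F^{\rm imp}(k)^2=\sum_{n\ge1}6/(k^2+n^2\pi^2)$, which is a Stieltjes function of $k^2$. The square root of a Stieltjes function is a Stieltjes function, and the representing measure is recovered from the imaginary part on the negative axis~\cite[Chapters~2, 6 and~7]{SSV}. At $k^2=-t^2$ the square equals $3(1-t\cot t)/t^2$, and the singularities of its square root are integrable. This yields
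\[
K(z)=\frac{\sqrt3}\pi\int_0^\infty e^{-tz}t^{-1/2}\varphi(t)\dd t\quad(z>0),\qquad\varphi(t)=\sqrt{(\cot t-1/t)_+}.
\]
Note that $\varphi=0$ on $(0,\pi)$ and that $\varphi(t+\pi)\ge\varphi(t)$. The Laplace transform of $\varphi$ can therefore be written, with a non-negative weight, as
\[
\Psi(z)=\int_0^\infty e^{-tz}\Phi(z)\big(\varphi(t+\pi)-\varphi(t)\big)\dd t,\qquad\Phi(z)=\frac1{e^{\pi z}-1}.
\]

Let $f_j=z^{j+1}|\Phi^{(j)}|$. With $v=\pi z$, the function $f_2$ is a multiple of $v^3\cosh(v/2)/\sinh^3(v/2)$. It is non-increasing because $3\sinh v\le v(2+\cosh v)$, as a comparison of Taylor coefficients shows. Integrating from $z$ to $\infty$, we deduce that $f_1$ and $f_0$ are non-increasing and that $f_0\le f_1\le f_2/2$. With $y=tz$,
\[
z^3\partial_z^2\big(e^{-tz}\Phi(z)\big)=e^{-y}\big(f_2(z)+2yf_1(z)+y^2f_0(z)\big).
\]
The right-hand side is non-increasing in $z$ for fixed $y$. Its derivative in $y$ is
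\[e^{-y}\big(2f_1-f_2+2y(f_0-f_1)-y^2f_0\big)\le0.\]
Hence $z^3\Psi''(z)$ is positive and non-increasing. Finally, $t^{-1/2}=\pi^{-1/2}\int_0^\infty v^{-1/2}e^{-tv}\dd v$ gives
\[
z^{5/2}K''(z)=\frac{\sqrt3}{\pi^{3/2}}\int_1^\infty\frac{(vz)^3\Psi''(vz)}{v^3\sqrt{v-1}}\dd v,
\]
which is positive and non-increasing in $z$.\qed

\begin{thebibliography}{99}
\bibitem{AT} C.~J. Amick and R.~E.~L. Turner, \emph{A global theory of internal solitary waves in two-fluid systems}, Trans. Amer. Math. Soc. 298 (1986), 431--484.
\bibitem{AS} J. Angulo Pava and J.-C. Saut, \emph{Existence of solitary waves solutions for internal waves in two-layers systems}, arXiv:1804.02328.
\bibitem{BGR} J.~C. Bellido, G. Garc\'ia-S\'aez and J.~C. Rueda-Ni\~no, \emph{Nonlocal gradient, the nonlocal Laplacian and maximum principles}, arXiv:2607.13161.
\bibitem{BBB} T.~B. Benjamin, J.~L. Bona and D.~K. Bose, \emph{Solitary-wave solutions of nonlinear problems}, Philos. Trans. Roy. Soc. London Ser. A 331 (1990), 195--244.
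\bibitem{CS} X. Cabr\'e and J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005), 1678--1732.
\bibitem{CWW} R.~M. Chen, S. Walsh and M.~H. Wheeler, \emph{Global bifurcation for monotone fronts of elliptic equations}, arXiv:2005.00651.
\bibitem{CC} W. Choi and R. Camassa, \emph{Fully nonlinear internal waves in a two-fluid system}, J. Fluid Mech. 396 (1999), 1--36.
\bibitem{DIT} V. Duch\^ene, S. Israwi and R. Talhouk, \emph{A new class of two-layer Green-Naghdi systems with improved frequency dispersion}, Stud. Appl. Math. 137 (2016), 356--415.
\bibitem{DK} V. Duch\^ene and C. Klein, \emph{Numerical study of the Serre-Green-Naghdi equations and a fully dispersive counterpart}, Discrete Contin. Dyn. Syst. Ser. B 27 (2022), 5905--5933.
\bibitem{DNW} V. Duch\^ene, D. Nilsson and E. Wahl\'en, \emph{Solitary wave solutions to a class of modified Green-Naghdi systems}, J. Math. Fluid Mech. 20 (2018), 1059--1091. Numbering refers to arXiv:1706.08853.
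\bibitem{EW} M. Ehrnstr\"om and E. Wahl\'en, \emph{On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1603--1637.
\bibitem{LS} J. Leray and J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.
\bibitem{Mi} M. Miyata, \emph{Long internal waves of large amplitude}, in Nonlinear Water Waves, Springer, 1988.
\bibitem{SSV} R.~L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.
\bibitem{St} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{TWW} T. Truong, E. Wahl\'en and M.~H. Wheeler, \emph{Global bifurcation of solitary waves for the Whitham equation}, Math. Ann. 383 (2022), 1521--1565.
\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.
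\end{thebibliography}
\end{document}
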